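\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\rev}{\textsc{Rev}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lse}{\operatorname{lse}}
\newcommand{\hW}{\widehat W}

\title{An $\eps$-BIC to BIC Transformation with Optimal Revenue Loss and Polylogarithmic Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to turn an $\eps$-Bayesian incentive compatible ($\eps$-BIC) mechanism into an exactly BIC one, using queries to the mechanism and samples from the type distributions. Suppose that each of $n$ agents has a known list of at most $T$ types. Our transformation draws $\poly(n,\log T,1/\eps)$ samples and takes $\poly(n,T,1/\eps)$ time in the worst case. Earlier transformations need a number of samples polynomial in $T$ unless the distributions have special structure.
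\begin{itemize}
\item On a general outcome space the revenue loss is $O(n\min\{1,T\eps,\sqrt{\eps\log 2n}\})$. The previous bound was $O(nT\eps)$, and it required full access to the distributions.
\item On a downward-closed outcome space the loss is $O(n\min\{T\eps,\sqrt\eps\})$.
\end{itemize}
Both bounds are optimal up to a constant factor in all three parameters. We also prove that $(\log T)^{\Omega(1)}$ samples are necessary.
\end{abstract}

\section{Introduction}

Algorithms that compute or learn multi-dimensional auctions usually return mechanisms that are only approximately truthful. An $\eps$-BIC to BIC transformation repairs the incentives at some cost in revenue. Cai, Oikonomou, Velegkas and Zhao~\cite{COVZ} gave two such transformations that run in polynomial time. The first applies to downward-closed outcome spaces. It loses $O(n\sqrt\eps)$ and uses $\poly(n,T,1/\eps)$ samples in expectation. The second applies to general outcome spaces. It loses $O(nT\eps)$ and must be told the exact probability of every type.

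In an auction with $m$ items, $T$ is exponential in $m$. Gonczarowski and Weinberg~\cite{GW} asked whether polynomially many samples suffice when the item values are independent. Maheshwari, Weinberg and Xue~\cite{MWX} recently proved that they do for additive bidders. We show that neither additivity nor independence across items is needed.

\begin{description}
\item[Result I:] For arbitrary valuations and arbitrary distributions on known lists of types, there is a polynomial time $\eps$-BIC to BIC transformation whose sample complexity is polylogarithmic in $T$. Some power of $\log T$ is necessary.
\item[Result II:] The same transformation has the optimal revenue loss, on both general and downward-closed outcome spaces. For large $T$, giving up downward closure costs a factor of exactly $\Theta(\sqrt{\log 2n})$, until the loss reaches the trivial bound $\Theta(n)$.
\end{description}

\subsection{Our Results and Techniques}

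Values lie in $[0,1]$, and the payments of the given mechanism lie in $[-1,1]$. Section~\ref{sec:prelim} has the remaining definitions.

\begin{theorem}\label{thm:main}
Suppose we are given type lists $\TT_1,\dots,\TT_n$ of size at most $T$, sample access to distributions $\DD_i$ on $\TT_i$, and query access to an $\eps$-BIC and $\eps$-IR mechanism $\MM$. We can construct an exactly BIC and ex-post IR mechanism $\MM'$ with
\[
\rev(\MM,\DD)-\rev(\MM',\DD)\le
\begin{cases}
O\big(n\min\{1,\,T\eps,\,\sqrt{\eps\log 2n}\}\big)&\text{on a general outcome space},\\
O\big(n\min\{T\eps,\,\sqrt\eps\}\big)&\text{on a downward-closed one}.
\end{cases}
\]
Every execution of $\MM'$, including its construction, uses $\poly(n,\log T,1/\eps)$ samples and $\poly(n,T,1/\eps)$ time and queries.

In the downward-closed case the true types may instead come from other distributions $\DD_i'$, accessed by samples, on given lists $\TT'_i$ of size at most $T$. Given $\Delta\ge\sum_i d_w(\DD_i,\DD_i')$, the same resources yield a BIC and ex-post IR mechanism for $\DD'$ with $\rev(\MM',\DD')\ge\rev(\MM,\DD)-O(n\sqrt\eps+\sqrt{n\Delta})$.
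\end{theorem}

\begin{theorem}\label{thm:loss}
For all $n\ge1$, $T\ge2$ and $0<\eps\le1/8$, both displayed bounds in Theorem~\ref{thm:main} are tight up to an absolute constant. For each of them there is an $\eps$-BIC and IR mechanism whose revenue exceeds that of every BIC and IR mechanism by this order.
\end{theorem}

\begin{theorem}\label{thm:samples}
For every $\eps>0$ there is $c_\eps>0$ such that the following holds for all large $T$. A transformation that is BIC and IR on every instance, and always loses at most $1/10$ in expected revenue, needs $c_\eps\sqrt{\log T}$ samples in the worst case. This is so even with two agents, a downward-closed outcome space, and a fully known $\eps$-BIC and IR mechanism $\MM$.
\end{theorem}

The downward-closed transformation of~\cite{COVZ} does not need the lists $\TT_i$, and ours does. This difference is forced: without the lists, a transformation with bounded payments needs a number of samples linear in $T$ (Remark~\ref{rem:list}). We do not determine the best exponent of $\log T$.

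\paragraph{Matching only what the other agents can notice.}
In replica-surrogate matching, agent $i$ is represented in $\MM$ by a surrogate whose distribution is exactly $\DD_i$. Finding a good matching of this kind is what costs $T$ samples. The other agents, however, see her surrogate only through $\poly(n,T)$ interim utilities. We put tolls on the surrogates and let her choose by a Gibbs distribution. Polylogarithmically many samples suffice to tune the tolls until all those utilities are nearly unchanged. The result is an approximate equilibrium.

\paragraph{Exact incentives without Bernoulli factories.}
An agent who responds to $K$ sampled profiles of her opponents has exactly the right incentives, provided that the actual profile is hidden among the $K$. This requires her to move last, and only one agent can do so. We choose the last mover at random and multiply her reaction to the actual profile by $n$. The reaction is so small that the probabilities remain nonnegative. We also arrange that it averages to zero over her type and an independent replica, so that nobody else is affected by it.

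\paragraph{General outcome spaces.}
Without a null outcome, a rare type may face a high toll on every surrogate that she likes. We offer her a priority action, which overrides the other agents. If each agent takes priority with probability $\eta/2n$, the damage to the revenue is $O(n\eta)$. A geometric growth argument shows that the toll for priority is $O(\eta+\eps\log(2n)/\eta)$.

\subsection{Further Related Work}

Transformations for revenue go back to Daskalakis and Weinberg~\cite{DW} and Rubinstein and Weinberg~\cite{RW}. They combine the matching of Hartline, Kleinberg and Malekian~\cite{HKM} with a price discount that is usually attributed to Nisan. Conitzer et al.~\cite{CFPS} preserve welfare and lose $O(nT\eps)$ in revenue, given exact interim quantities. They prove a matching lower bound for transformations that preserve welfare. The single-buyer results of Balseiro, Besbes and Castro~\cite{BBC} already show that the exponent $1/2$ of $\eps$ cannot be improved, so the main content of Theorem~\ref{thm:loss} is the general case. Our description of~\cite{MWX} follows the account in~\cite{BHL}.

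We borrow several ideas. Gibbs choices with learned dual prices come from Dughmi et al.~\cite{DHKN}, and truthful payments for Gibbs choices appear in~\cite{HK}. Null copies of the surrogates come from~\cite{COVZ}. Hiding a real draw among samples is the device of~\cite{HKM}, which we apply to the opponents. The stability property in Lemma~\ref{lem:rule} is a form of differential privacy, as in the exponential mechanism~\cite{MT}. Lemma~\ref{lem:balance} is a boosting argument in the style of~\cite{TTV,HKRR}. Our lower bounds use chains of envious types, as in~\cite{CFPS}, and hidden incentive violations, as in the query lower bounds of~\cite{GLT}.

\subsection{Organization of the Paper}

Sections~\ref{sec:prelim} and~\ref{sec:tools} give the model and the tools. Section~\ref{sec:exact} turns an approximate equilibrium into an exactly BIC mechanism. Section~\ref{sec:transform} proves Theorem~\ref{thm:main}, and Section~\ref{sec:app} applies it to multi-item auctions. Section~\ref{sec:lower} proves the lower bounds.

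\section{Preliminaries}\label{sec:prelim}

Agent $i$ has quasi-linear utility and a value $v_i(t,o)\in[0,1]$ for outcome $o$ when her type is $t$. Types are independent across agents, and $\DD=\prod_i\DD_i$. The list $\TT_i$ contains the support of $\DD_i$. A query to $\MM$ at a profile in $\prod_i\TT_i$ returns a random pair $(o,p)$ with $p\in[-1,1]^n$. Utilities therefore lie in $[-1,2]$.

Let $W_i(t,s)$ be the expected utility of type $t$ when she reports $s$ to $\MM$ and the other reports are drawn from $\DD_{-i}$. Let $\bar p_i(s)$ be her expected payment. The mechanism is \emph{$\eps$-BIC} if $W_i(t,t)\ge W_i(t,s)-\eps$, and \emph{$\eps$-IR} if $W_i(t,t)\ge-\eps$, for all $i$ and all $t,s\in\TT_i$. BIC and IR are the cases $\eps=0$. A mechanism is \emph{ex-post IR} if a truthful agent has nonnegative utility in every execution. As in~\cite{COVZ}, the samples that $\MM'$ draws are part of its internal randomness, and its payments may be negative.

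An outcome space is \emph{downward-closed} if outcomes are vectors $(o_1,\dots,o_n)$, agent $i$ cares only about $o_i$, and any coordinate can be replaced by a null outcome $\perp$ of value zero. A \emph{general} outcome space is any set. We write $\dist_i(t,t')=\sup_o|v_i(t,o)-v_i(t',o)|$. The Wasserstein distance $d_w(\DD_i,\DD'_i)$ is the least expectation of $\dist_i$ over all couplings.

Running times count real arithmetic, $\exp$, $\log$, evaluations of $v_i$, and flips of coins with known bias as single steps. The bounds on samples and queries do not depend on this convention. Logarithms are natural, and $x=y\pm z$ means $|x-y|\le z$.

\section{Tools: Gibbs Distributions and Tolls}\label{sec:tools}

In Sections~\ref{sec:tools}--\ref{sec:transform} we assume $\eps\le1/10$, every action set has at most $2T$ elements, and
\[
\delta=\frac{\eps}{\log(16nT/\eps)},\qquad \xi=\frac{\delta\eps}{8n}.
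\]
For an action set $A$ and $y\in\mathbb R^A$, let $g(y)$ be the distribution with $g(y)_a\propto e^{y_a/\delta}$, and let $\lse(y)=\delta\log\sum_a e^{y_a/\delta}$. We use three standard facts.
\begin{itemize}
\item[(G1)] The function $\lse$ is convex with gradient $g$, and $\max_a y_a\le\lse(y)\le\langle g(y),y\rangle+\eps$. Here we use $\delta\log|A|\le\eps$.
\item[(G2)] If $y_a=y'_a+c\pm x$ for all $a$ and some constant $c$, then $g(y)\le e^{2x/\delta}g(y')$ in every coordinate.
\item[(G3)] Call $a$ \emph{near-optimal} if $y_a\ge\max_{a'}y_{a'}-\eps$. A draw from $g(y)$ fails to be near-optimal with probability at most $|A|e^{-\eps/\delta}\le\eps/8n$.
\end{itemize}

Suppose that $A$ is partitioned into a set $S$ of nonempty \emph{slots}. A \emph{toll} is a function $\alpha:S\to\mathbb R$, which we also view as a function on $A$. Given a random vector $y\in[-2,2]^A$, let $P_\alpha=\E_y[g(y-\alpha)]$.

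\begin{lemma}[Balancing]\label{lem:balance}
Suppose we can sample $y$ and a distribution $\pi$ on $S$. Let $\mathcal F$ be an explicit finite family of functions $S\to[-2,2]$. With $\poly(1/\xi,\log(|\mathcal F|+|S|))$ samples and $\poly(1/\xi,|\mathcal F|,|A|)$ time, we can compute a toll with $\min\alpha=0$ such that, with probability at least $1-\xi$,
\[
|\E_{P_\alpha}f-\E_\pi f|\le\xi
\]
for every $f\in\mathcal F$ and for every threshold function $f=\mathbf 1[\alpha\ge x]$.
\end{lemma}

\begin{proof}
Start from $\alpha=0$. In each round, use fresh samples to estimate $\E_{P_\alpha}f-\E_\pi f$ within $\xi/4$, for all $f\in\mathcal F$ and for the at most $|S|$ nonzero thresholds of the current $\alpha$. Stop if all estimates have absolute value at most $3\xi/4$. Otherwise take a violating $f$, negate it if its estimate is negative, and add $(\delta\xi/8)f$ to $\alpha$. Allow at most $\lfloor160/(\delta\xi^2)\rfloor+1$ rounds. By Hoeffding's inequality, the stated number of samples makes all estimates accurate with probability at least $1-\xi$.

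It remains to show that in this event the algorithm stops by its own rule. Put
\[
\Phi(\alpha)=\E_y\lse(y-\alpha)+\E_\pi\alpha .
\]
Then $\Phi(0)\le3$, and $\Phi(\alpha)\ge-2-\min\alpha+\E_\pi\alpha\ge-2$. In the direction $f$ of an update, the first derivative of $\Phi$ is $\E_\pi f-\E_{P_\alpha}f\le-\xi/2$. The second derivative is everywhere $1/\delta$ times an average variance of $f$, so it is at most $4/\delta$. Each update therefore lowers $\Phi$ by at least $\delta\xi^2/32$, and there are at most $160/(\delta\xi^2)$ updates. Finally subtract $\min\alpha$. This changes neither $P_\alpha$ nor the family of thresholds.
\end{proof}

\section{From Approximate Equilibria to Exact Incentives}\label{sec:exact}

A \emph{game} $G$ maps each action profile in $\prod_iA_i$ to a random pair $(o,p)$ with $p\in[-1,1]^n$. A run of any game in this paper makes one query to $\MM$ and reads at most one sample profile $\omega\sim\DD$.

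For use in Section~\ref{sec:app}, we allow infinite type spaces here. Agent $i$'s type is drawn from a distribution $\DD'_i$ on a space $\VV_i$. We are given a list $\TT'_i\subseteq\VV_i$ of size at most $T$. Each $t\in\VV_i$ has a \emph{label} $\bar t\in\TT'_i$ with $\dist_i(t,\bar t)\le\delta\eps/2$, and listed types are their own labels. For Theorem~\ref{thm:main} one can take $\VV_i=\TT'_i$.

A \emph{strategy} $\sigma_i(\cdot\mid t)$ is a distribution on $A_i$ with full support that depends only on $\bar t$. Let $Q_i=\E_{t\sim\DD_i'}\sigma_i(\cdot\mid t)$. Write $W^G_i(t,a)$ for the expected utility of type $t$ from action $a$ against $Q_{-i}$. Write $\rev(G,\sigma)$ for the expected total payment in $G$ when actions are drawn from $\prod_iQ_i$. Fix tolls $\alpha_i:A_i\to\mathbb R$ with $\min\alpha_i=0$. Tolls are not included in $W_i^G$ or in $\rev(G,\sigma)$.

\begin{definition}
The pair $(\sigma,\alpha)$ is an \emph{approximate equilibrium} of $G$ if $g(W_i^G(t,\cdot)-\alpha_i)\le e^{\eps}\sigma_i(\cdot\mid t)$ for all $i$ and all $t\in\TT'_i$.
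\end{definition}

\begin{theorem}\label{thm:exact}
For any $G$, $\sigma$ and $\alpha$, the mechanism $\MM'$ below is BIC for $\DD'$ on all of $\prod_i\VV_i$, is ex-post IR, and has payments in $[-2,1]$. It uses $\poly(n,\log T,1/\eps)$ samples and $\poly(n,T,1/\eps)$ time and queries. If $(\sigma,\alpha)$ is an approximate equilibrium, then
\begin{equation}\label{eq:exact}
\rev(\MM',\DD')\ge\rev(G,\sigma)+\sum_i\min_{t\in\TT'_i}\max_{a\in A_i}\big(W_i^G(t,a)-\alpha_i(a)\big)-O(n\eps).
\end{equation}
\end{theorem}

The incentive guarantee holds for every input. An unlucky run of the procedure that learns $\sigma$ can therefore hurt only the revenue.

\subsection{The Selection Rule}

Fix an agent $i$. A \emph{table} for a profile $a_{-i}$ records one run $z(a)$ of $G(a,a_{-i})$ for each $a\in A_i$. All runs in a table share one fresh $\omega$; only the marginal law of each entry will matter. A \emph{random table} is a table for $a_{-i}\sim Q_{-i}$, and it costs $O(n)$ samples. Let $Z=(z^1,\dots,z^K)$ be a list of
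\[
K=\big\lceil C(n+\log(T/\eps))/(\delta\eps)^2\big\rceil
\]
tables, where $C\ge48$ is a large constant. Let $\hW_Z(t,a)$ be the average of $v_i(t,o)-p_i$ over the $K$ pairs $(o,p)=z^k(a)$. For types $t,b,r\in\VV_i$ define
\begin{align*}
g_Z(\cdot\mid t)&=g(\hW_Z(t,\cdot)-\alpha_i),&
\lambda_Z&=e^{-2\eps}\min_{t\in\TT'_i,\,a\in A_i}\frac{\sigma_i(a\mid t)}{g_Z(a\mid t)},\\
R_Z(\cdot\mid r)&=\sigma_i(\cdot\mid r)-\lambda_Zg_Z(\cdot\mid r),&
\mu_i(\cdot\mid b,r,Z)&=\lambda_Zg_Z(\cdot\mid b)+R_Z(\cdot\mid r).
\end{align*}
Here $b$ will be the report and $r$ a replica. Note that $0<\lambda_Z<1$.

\begin{lemma}\label{lem:rule}
The vector $\mu_i(\cdot\mid b,r,Z)$ is a probability distribution, and it is symmetric in the tables of $Z$. Moreover:
\begin{enumerate}
\item[(a)] For every $Z$, its average over $b,r\sim\DD'_i$ is exactly $Q_i$.
\item[(b)] If $Z'$ differs from $Z$ in one table, then $\mu_i(\cdot\mid b,r,Z')\ge(1-1/n)\,\mu_i(\cdot\mid b,r,Z)$.
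\end{enumerate}
\end{lemma}

\begin{proof}
By (G2), $g_Z(\cdot\mid r)\le e^\eps g_Z(\cdot\mid\bar r)$. Hence $\lambda_Zg_Z(\cdot\mid r)\le e^{-\eps}\sigma_i(\cdot\mid r)$, and so $R_Z(\cdot\mid r)\ge\frac\eps2\sigma_i(\cdot\mid r)$. Thus $\mu_i$ is nonnegative. Its total mass, its symmetry and (a) can be read from the definition.

Replacing a table changes each $\hW_Z(t,a)$ by at most $3/K$. By (G2), both $g_Z$ and $\lambda_Z$ change by a factor of at most $e^{6/(K\delta)}$. Their product changes by a factor of at most $e^x$, where $x=12/(K\delta)\le\eps/4n$. The first term of $\mu_i$ therefore keeps a fraction at least $1-x$ of its value. For the second term,
\[
R_{Z'}\ge R_Z-(e^x-1)\sigma_i\ge R_Z-2x\sigma_i\ge(1-4x/\eps)R_Z\ge(1-1/n)R_Z.\qedhere
\]
\end{proof}

\subsection{The Mechanism}

On reports $b_1,\dots,b_n$, the mechanism $\MM'$ does the following.
\begin{enumerate}
\item For each $i$, independently draw a replica $r_i\sim\DD'_i$ and a list $Z_i$ of $K$ independent random tables.
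\item Choose a last mover $\ell\in[n]$ uniformly. For each $j\ne\ell$, draw $a_j\sim\mu_j(\cdot\mid b_j,r_j,Z_j)$.
\item Build a table $z$ for the profile $a_{-\ell}$. Let $Z'$ be $Z_\ell$ with its first table replaced by $z$.
\item Draw $a_\ell$ from
\[
n\,\mu_\ell(\cdot\mid b_\ell,r_\ell,Z')-(n-1)\,\mu_\ell(\cdot\mid b_\ell,r_\ell,Z_\ell),
\]
which is a distribution by Lemma~\ref{lem:rule}(b). Let $(o,p)=z(a_\ell)$, and implement $o$.
\item Charge each agent $i$ the amount $v_i(b_i,o)-U_i(b_i)+u_i$, where
\[
U_i(t)=\lambda_{Z_i}\lse\big(\hW_{Z_i}(t,\cdot)-\alpha_i\big)+\big\langle R_{Z_i}(\cdot\mid r_i),\hW_{Z_i}(t,\cdot)\big\rangle,
\qquad u_i=\min_{t\in\TT'_i}U_i(t)-\eps .
\]
\end{enumerate}
The next lemma says that, from each agent's point of view, the output comes from a uniformly random table of her own list.

\begin{lemma}\label{lem:law}
Suppose agent $i$ reports $b$ and the others report truthfully. For every bounded function $f$,
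\[
\E f(o,p)=\E\Big[\sum_a\mu_i(a\mid b,r_i,Z_i)\,\frac1K\sum_{k=1}^Kf(z^k(a))\Big],\qquad\text{where }Z_i=(z^1,\dots,z^K).
\]
\end{lemma}

\begin{proof}
Let $\bar f(a)$ be the expectation of $f$ on $G(a,a_{-i})$ for $a_{-i}\sim Q_{-i}$. Put
\[
X=\E\sum_a\mu_i(a\mid b,r_i,Z_i)\bar f(a),\qquad Y=\E\sum_a\mu_i(a\mid b,r_i,Z_i)f(z^1(a)).
\]
By symmetry, $Y$ is the right-hand side of the lemma. By Lemma~\ref{lem:rule}(a), the actions $a_j$ with $j\notin\{i,\ell\}$ are independent draws from $Q_j$.

Suppose $\ell\ne i$. Condition on $a_{-\ell}$, $z$ and $Z_\ell$, which are independent of $(b_\ell,r_\ell)$. By Lemma~\ref{lem:rule}(a), $a_\ell$ then has law $nQ_\ell-(n-1)Q_\ell=Q_\ell$. It is thus independent of $a_{-\ell}$ and $z$, and the expectation of $f$ is $X$.

Suppose $\ell=i$. Then $z$ is a random table independent of $(r_i,Z_i)$, so $(r_i,Z')$ has the same law as $(r_i,Z_i)$. The expectation of $f$ is $nY-(n-1)X$. Averaging over $\ell$ gives $Y$.
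\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The mechanism builds $nK+1$ tables, which gives the resource bounds. Fix an agent and drop her index. As a function of the vector $\hW_Z(t,\cdot)$, the quantity $U(t)$ is convex with gradient $\mu(\cdot\mid t,r,Z)$. Hence
\begin{equation}\label{eq:convex}
U(t)\ge U(b)+\big\langle\mu(\cdot\mid b,r,Z),\ \hW_Z(t,\cdot)-\hW_Z(b,\cdot)\big\rangle .
\end{equation}
By Lemma~\ref{lem:law}, the expectation of the inner product is $\E[v(t,o)-v(b,o)]$ under report $b$. The expected utility of type $t$ from reporting $b$ is therefore
\[
\E[v(t,o)-v(b,o)]+\E[U(b)-u]\le\E[U(t)-u],
\]
with equality for $b=t$. This proves BIC. Inequality~\eqref{eq:convex} also gives $|U(t)-U(b)|\le\dist(t,b)$. Comparing $b$ with its label, we get $0\le U(b)-u\le1+\eps$. This proves ex-post IR and the bound on the payments.

We turn to the revenue. By (G1) and $\alpha\ge0$, we have $U(t)\le\langle\mu(\cdot\mid t,r,Z),\hW_Z(t,\cdot)\rangle+\eps$. By Lemma~\ref{lem:law}, a truthful agent $i$ therefore pays at least $\E p_i+\E u-\eps$ in expectation. By Lemmas~\ref{lem:law} and~\ref{lem:rule}(a), $\sum_i\E p_i=\rev(G,\sigma)$.

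It remains to bound $\E u$. Let $h(t)=\max_a(\hW_Z(t,a)-\alpha(a))$, which lies in $[-1,2]$ because $\min\alpha=0$. Since $R_Z$ has mass $1-\lambda_Z$,
\[
U(t)\ge\lambda_Zh(t)-(1-\lambda_Z)\ge\max\{-1,\ h(t)-3(1-\lambda_Z)\}.
\]
By Hoeffding's inequality, with probability at least $1-\eps$ we have $\hW_Z=W^G\pm\delta\eps/2$ for all listed types and all actions. At an approximate equilibrium, (G2) then gives $g_Z\le e^{2\eps}\sigma$ on listed types, so $\lambda_Z\ge e^{-4\eps}$. Hence $\E u\ge\min_t\max_a(W^G(t,a)-\alpha(a))-O(\eps)$, and~\eqref{eq:exact} follows.
\end{proof}

\section{$\eps$-BIC to BIC Transformation}\label{sec:transform}

We now learn a game and an approximate equilibrium for which the right-hand side of~\eqref{eq:exact} is large. Fix a parameter $\eta\in[\eps,1/10]$. In the general case, $\DD'=\DD$ and $\TT'_i=\TT_i$.

\subsection{The Game and Its Equilibrium}

Let $A_i=\TT_i\times\{0,1\}$. An action $(s,0)$ is \emph{ordinary} and an action $(s,1)$ is \emph{flagged}. In both, $s$ is the \emph{surrogate}. We define a base game $H$, the slots, and two numbers $\phi$ and $\beta$.

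\paragraph{Downward-closed outcome space.}
Run $\MM$ on the surrogates. Flagged agents receive $\perp$ and pay nothing. The others keep their outcome and pay $1-\eta$ times their payment. The slots are the elements of $\TT_i$, and slot $s$ contains $(s,0)$ and $(s,1)$. Set $\phi=\beta=0$.

\paragraph{General outcome space.}
If nobody is flagged, run $\MM$ on the surrogates. Otherwise let $j$ be the flagged agent of highest index, and run $\MM(s_j,\omega_{-j})$ with $\omega\sim\DD$. In both cases return the outcome and payments of $\MM$. Each ordinary action $(s,0)$ forms its own slot $s$. All flagged actions share one further slot $\star$. Set $\phi=\eta$ and $\beta=\eta/2n$. Note that $\xi\le\eps/8n\le\beta/4$.

\medskip
We construct action distributions $P_1,\dots,P_n$ in order. In \emph{hybrid $i$}, each agent $j\le i$ plays $P_j$ in $H$, and each agent $j>i$ plays $(s,0)$ with $s\sim\DD_j$. Let $W_j^i(t,a)$ be the expected utility of type $t$ of agent $j$ from action $a$ when the others follow hybrid $i$. Here $t$ ranges over $\TT'_j$ and an extra type $\varnothing$ with zero values, which keeps track of payments. Stage $i$ has three steps.

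\begin{enumerate}
\item Define the following tests on the slots $s\in\TT_i$, with value $0$ at $\star$. In each test, agent $i$ plays $(s,0)$ and the agents not mentioned follow hybrid $i-1$.
\begin{itemize}
\item For $j\ne i$, $t\in\TT'_j\cup\{\varnothing\}$ and $a\in A_j$: the expected utility of type $t$ of agent $j$ from action $a$.
\item The expected total payment, divided by $n$.
\end{itemize}
Estimate all values of these tests within $\xi$. For $t\in\TT'_i$ and $a\in A_i$, also compute estimates
\[
w_i(t,a)=(1-\phi)(1-\beta)^{n-i}\,W_i^{i-1}(t,a)\pm\xi .
\]
\item Obtain $\alpha_i$ from Lemma~\ref{lem:balance} with the following input. The vector $y$ is $0$ with probability $\phi$, and otherwise it is $w_i(t,\cdot)$ for $t\sim\DD'_i$. The target $\pi$ is $\star$ with probability $\beta$, and otherwise a draw from $\DD_i$. The family $\mathcal F$ consists of the estimated tests and, in the general case, the indicator of $\star$.
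\item Set $\sigma_i(\cdot\mid t)=g(w_i(t,\cdot)-\alpha_i)$ and $P_i=(1-\phi)Q_i+\phi\,g(-\alpha_i)$. This is the distribution $P_{\alpha_i}$ of the lemma.
\end{enumerate}

The game $G$ replaces the action of each agent $i$, independently with probability $\phi$, by a draw from $g(-\alpha_i)$. It then runs $H$. Our transformation applies Theorem~\ref{thm:exact} to $(G,\sigma,\alpha)$.

Step 1 estimates $\poly(n,T)$ bounded means, and the same sample profiles can be used for all of them. So $O(\xi^{-2}\log(nT/\xi))$ profiles give failure probability at most $\xi$. The whole construction therefore meets the resource bounds of Theorem~\ref{thm:main}. It never reads the reports, so $\MM'$ is BIC and ex-post IR whatever its result. Some stage fails with probability at most $2n\xi\le\eps$, which costs $O(n\eps)$ in revenue because payments are bounded. From now on we assume that all stages succeed.

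\begin{lemma}\label{lem:hybrid}
For $j\ne i$ and all $t,a$,
\[
W_j^i(t,a)=(1-\beta)W_j^{i-1}(t,a)+c\pm3\xi,\qquad\text{where }|c|\le3\beta .
\]
For fixed $i,j,t$, the number $c$ is the same for all $a$ if $j<i$, and for all ordinary $a$ if $j>i$. Moreover, $(\sigma,\alpha)$ is an approximate equilibrium of $G$.
\end{lemma}

\begin{proof}
Every test $f$ satisfies $\E_{P_i}f=(1-\beta)\E_{\DD_i}f\pm3\xi$: balancing contributes $\xi$, and estimation contributes $\xi$ on each side. For the test indexed by $(j,t,a)$ we have $\E_{\DD_i}f=W_j^{i-1}(t,a)$.

In the downward-closed case, $i$'s flag does not affect $j$. Hence $\E_{P_i}f=W_j^i(t,a)$ and we take $c=0$. In the general case, $W^i_j(t,a)=\E_{P_i}f+c$, where $c$ is the contribution of the event that $i$ is flagged. So $|c|\le2(\beta+\xi)\le3\beta$. On that event, $H$ ignores $a$ if $j<i$ or if $a$ is ordinary.

For the last claim, note that $W_i^i=W_i^{i-1}$, and that $W_i^G(t,\cdot)$ equals $(1-\phi)W_i^n(t,\cdot)$ plus a constant. Apply the first claim to stages $i+1,\dots,n$. Up to a constant, $W_i^G(t,\cdot)$ is then within $4n\xi=\delta\eps/2$ of $w_i(t,\cdot)$. Now use (G2).
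\end{proof}

\subsection{Revenue on a Downward-Closed Outcome Space}

\begin{lemma}\label{lem:dc}
In the downward-closed case, $\rev(\MM',\DD')\ge\rev(\MM,\DD)-O\big(n\eta+(n\eps+\Delta)/\eta\big)$.
\end{lemma}

\begin{proof}
A flagged action in a slot with zero toll has $W^G_i-\alpha_i=0$. The sum in~\eqref{eq:exact} is thus nonnegative, and it suffices to bound $\rev(G,\sigma)$.

Fix an agent and drop her index. Put $\bar p(a)=\bar p(s)$ for $a=(s,0)$, and $\bar p(a)=0$ for flagged $a$. Then $W^0(t',(s,0))=W(t',s)+\eta\bar p(s)$ and $W^0(t',(s,1))=0$. By Lemma~\ref{lem:hybrid}, both $w$ and $W^n$ are within $\eps/2$ of $W^0$.

Draw $(t,t')$ from an optimal coupling of $\DD_i$ and $\DD'_i$, put $d=\dist(t,t')$, and draw $a\sim\sigma(\cdot\mid t')$. Since $\MM$ is $\eps$-BIC and $\eps$-IR for type $t$,
\[
W^0(t',a)-\eta\bar p(a)\le W(t',t)+\eps+2d .
\]
If $a$ is near-optimal, comparing it with $(t,0)$ gives
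\[
W^0(t',a)-\alpha(a)\ge W(t',t)+\eta\bar p(t)-\alpha(t)-2\eps .
\]
Subtracting, we find
\begin{equation}\label{eq:nudge}
\eta\bar p(a)-\alpha(a)\ge\eta\bar p(t)-\alpha(t)-3\eps-2d .
\end{equation}
This remains true with $\bar\alpha=\min\{\alpha,6\}$ in place of $\alpha$. Indeed, a near-optimal action has $\alpha(a)\le5$, and if $\alpha(t)>6$ we use $-\eta-5\ge\eta-6$.

Integrating the threshold guarantee of Lemma~\ref{lem:balance} gives $\E\bar\alpha(a)=\E\bar\alpha(t)\pm6\xi$. By (G3), $a$ is near-optimal except with probability $\eps$, and both $\bar p$ and $\bar\alpha$ are bounded. Taking expectations therefore yields
\[
\E\bar p(a)\ge\E\bar p(t)-\big(O(\eps)+2d_w(\DD_i,\DD'_i)\big)/\eta .
\]
The agent's expected payment in $G$ is $-\E W^n(\varnothing,a)\ge\E\bar p(a)-\eta-\eps$. Sum over the agents.
\end{proof}

\subsection{Revenue on a General Outcome Space}

The main step is to show that priority is cheap, although it is rarely taken.

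\begin{lemma}\label{lem:priority}
In the general case, $\alpha_i(\star)\le4\eta+3\eps\min\{T,\ 4\log(2n+1)/\eta\}$ for every $i$.
\end{lemma}

\begin{proof}
We first show that for all $t,s\in\TT_i$,
\begin{equation}\label{eq:regret}
w_i(t,(s,0))\le w_i(t,(t,0))+2\eps,\qquad w_i(t,(s,1))\le w_i(t,(t,0))+2\eps+3\eta .
\end{equation}
By Lemma~\ref{lem:hybrid}, $W_i^{i-1}(t,(s,0))$ equals $(1-\beta)^{i-1}W_i(t,s)\pm3n\xi$ plus a term independent of $s$. Together with $\eps$-BIC and $8n\xi\le\eps$, this gives the first inequality. No agent above $i$ is flagged in hybrid $i-1$, so
\[
W_i^{i-1}(t,(s,1))=W_i(t,s)\le W_i(t,t)+\eps .
\]
Lemma~\ref{lem:hybrid} also gives $W_i^{i-1}(t,(t,0))\ge W_i(t,t)-n(5\beta+3\xi)$. The second inequality follows.

Let $F(x)=\Pr_{t\sim\DD_i}[\alpha_i(t)\ge x]$, and take any $x$ with $\eps<x\le\alpha_i(\star)-3\eta$. If $\alpha_i(t)<x-3\eps$, then by~\eqref{eq:regret} no action with toll at least $x$ is near-optimal for $w_i(t,\cdot)-\alpha_i$. No such action is near-optimal for $-\alpha_i$ either. The threshold guarantee and (G3) therefore give
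\[
(1-\beta)F(x)+\beta-\xi\ \le\ \Pr_{a\sim P_i}[\alpha_i(a)\ge x]\ \le\ (1-\eta)F(x-3\eps)+\beta/4 .
\]
Since $\xi\le\beta/4$ and $\beta\le\eta/2$, it follows that
\begin{equation}\label{eq:growth}
F(x-3\eps)\ge(1+\eta/2)F(x)+\beta/2 .
\end{equation}
Let $x_k=\alpha_i(\star)-3\eta-3k\eps$, and let $L\ge0$ be the least integer with $x_L\le\eps$. Applying~\eqref{eq:growth} at $x_0,\dots,x_{L-1}$ gives
\[
1\ge F(x_L)\ge\frac{(1+\eta/2)^L-1}{2n}.
\]
Hence $L\le4\log(2n+1)/\eta$. Each application strictly increases $F$, so also $L\le T$. Finally, $\alpha_i(\star)\le3\eta+\eps+3\eps L$.
\end{proof}

\begin{lemma}\label{lem:general}
In the general case, $\rev(\MM',\DD)\ge\rev(\MM,\DD)-O\big(n\eta+n\eps\min\{T,\log(2n)/\eta\}\big)$.
\end{lemma}

\begin{proof}
Let $\rho_i\in[-n,n]$ be the expected total payment in hybrid $i$. Then $\rho_0=\rev(\MM,\DD)$ and $\rho_n=\rev(G,\sigma)$. The payment test gives
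\[
\rho_i\ge(1-\beta)\rho_{i-1}-3n\xi-n(\beta+\xi)\ge\rho_{i-1}-3n\beta .
\]
So $\rev(G,\sigma)\ge\rev(\MM,\DD)-2n\eta$.

Suppose type $t$ of agent $i$ plays $(t,1)$ in $G$. With probability at least $1-\eta-n(\beta+\xi)\ge1-2\eta$, her action is not replaced and no other agent is flagged. Given this event, her expected utility is $W_i(t,t)\ge-\eps$. Otherwise it is at least $-1$. Thus $W_i^G(t,(t,1))\ge-3\eta$. Now combine~\eqref{eq:exact} with Lemma~\ref{lem:priority}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $\eta=\eps$ or $\eta=\sqrt{\eps\log2n}$ in Lemma~\ref{lem:general} gives loss $O(nT\eps)$ or $O(n\sqrt{\eps\log2n})$, on any outcome space. Taking $\eta=\sqrt{\eps+\Delta/n}$ in Lemma~\ref{lem:dc} gives loss $O(n\sqrt\eps+\sqrt{n\Delta})$, where $\Delta=0$ if $\DD'=\DD$. Finally, running $\MM$ on a fixed profile and charging nothing is BIC and ex-post IR, and loses at most $n$. This also covers the cases in which $\eps$ or $\eta$ exceeds $1/10$. Use whichever option has the best bound.
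\end{proof}

\section{Application to Multi-Item Auctions}\label{sec:app}

If a type consists of $m$ values of $b$ bits each, then $\log T\le mb$. Theorem~\ref{thm:main} then needs $\poly(n,m,b,1/\eps)$ samples, for any valuations and any correlation among an agent's values. The running time may be exponential in $mb$.

The model of~\cite{GW} has continuous independent parameters, Lipschitz valuations, and an arbitrary outcome space. After rescaling, the following corollary answers their Open Problem~1 in that model, for mechanisms with bounded payments.

\begin{corollary}
Let $\VV_i=[0,1]^m$ with $\dist_i(t,t')\le\|t-t'\|_\infty$, and let each $\DD_i$ be a product distribution. Let $\MM$ be $\eps$-BIC and $\eps$-IR on $\prod_i\VV_i$. Then $\poly(n,m,1/\eps)$ samples suffice to run an exactly BIC and ex-post IR mechanism on $\prod_i\VV_i$ with revenue loss $O(n\sqrt{\eps\log2n})$. On a downward-closed outcome space the loss is $O(n\sqrt\eps)$.
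\end{corollary}

\begin{proof}
We may assume $\eps'=12\eps\le1/10$. Cut $[0,1]$ into $k$ equal intervals and label each type by the lower corner of its cell, so that $T=k^m$. Choose $k=\poly(n,m,1/\eps)$ with
\[
\frac1k\le\frac{\eps'^2}{2\log(16nk^m/\eps')}.
\]
Then $1/k\le\eps$, and the labels satisfy the requirement of Section~\ref{sec:exact} for $\eps'$.

Draw $N$ samples of each of the $nm$ coordinates, and let $\mathcal E$ be the product of the empirical marginals. Define a mechanism $\widetilde\MM$ on labels as follows. Replace each coordinate by a random one of its samples in the same interval, leaving it unchanged if there is none. Then run $\MM$. Write $x_s$ for the random replacement of a label $s$.

For a large enough $N=\poly(n,m,1/\eps)$, the following two statements hold with probability at least $1-2\eps$.
\begin{itemize}
\item When the labels are those of a draw from $\DD$, the input to $\MM$ is within total variation distance $\eps$ of $\mathcal E$. Indeed, this distance is at most the sum of the distances between the true and empirical interval frequencies. That sum has expectation at most $nm\sqrt{k/N}$.
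\item For all $i$ and all labels $t,s$, the expected utility of $t$ from reporting $x_s$ against $\mathcal E_{-i}$ is $\E W_i(t,x_s)\pm\eps$. Also $\rev(\MM,\mathcal E)=\rev(\MM,\DD)\pm n\eps$. To see this, condition on agent $i$'s samples. The utility then has the stated mean, and each other sample changes it by at most $3/N$. McDiarmid's inequality bounds the failure probability by $2\exp(-2\eps^2N/9nm)$. The same argument applies to $\rev(\MM,\mathcal E)/n$. Take a union bound over the $nT^2+1$ quantities.
\end{itemize}
On this event, the interim utilities of $\widetilde\MM$ are $\E W_i(t,x_s)\pm4\eps$, and its revenue is at least $\rev(\MM,\DD)-3n\eps$. We have $W_i(t,x_s)\le W_i(t,t)+\eps$, and
\[
W_i(t,x_t)\ge W_i(x_t,x_t)-1/k\ge W_i(x_t,t)-\eps-1/k\ge W_i(t,t)-3\eps .
\]
So $\widetilde\MM$ is $\eps'$-BIC and $\eps'$-IR for the distribution of the labels. Run the construction of Section~\ref{sec:transform} on $\widetilde\MM$, and apply Theorem~\ref{thm:exact} with the full type spaces $\VV_i$. If the event fails, the incentive guarantees still hold, and this case costs $O(n\eps)$ in expected revenue.
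\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The Revenue Loss}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
\textbf{Downward-closed outcome space.}
Let $L=\min\{T,\lfloor(2\eps)^{-1/2}\rfloor\}\ge2$. Each agent may receive $\perp$ or one of the goods $1,\dots,L$, with no supply constraint. Her type is uniform on $t_1,\dots,t_L$. Type $t_k$ values good $s$ at $s/L+\eps$ if $s<k$, at $k/L$ if $s=k$, and at $0$ if $s>k$. The mechanism $\MM$ sells good $k$ to $t_k$ at price $k/L$. It is $\eps$-BIC and IR.

Fix a BIC and IR mechanism and an agent. Let $U_k\ge0$ be the utility of $t_k$, and let $a_k$ be the probability that she gets good $k$. Since $t_{k+1}$ may report $t_k$, we have $U_{k+1}\ge U_k+\eps a_k$. Any outcome other than good $k$ is worth at most $k/L-1/2L$ to $t_k$. So she pays at most $k/L-(1-a_k)/2L-U_k$. As $1/2L\ge\eps L$, the loss from this agent is at least
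\[
\frac1L\sum_{k=1}^L\Big(\frac{1-a_k}{2L}+\eps(L-k)a_k\Big)\ge\frac1L\sum_{k=1}^L\eps(L-k)=\frac{\eps(L-1)}2 .
\]
This is $\Omega(\min\{T\eps,\sqrt\eps\})$.

\medskip\noindent\textbf{General outcome space.}
For $n<16$ the first instance suffices. Otherwise put $h=\lfloor n/2\rfloor$ and
\[
L=\Big\lfloor\min\Big\{T-1,\ \frac1{8\eps},\ \sqrt{\frac{\log(h/4)}{8\eps}}\Big\}\Big\rfloor .
\]
If $L<8$, the bound to be proved is $O(n\eps)$, and again the first instance suffices. So assume $L\ge8$. It is then enough to prove a loss of $\Omega(h\eps L)$.

Put $\gamma=8\eps L\le1$. Define costs $c(0)=0$ and $c(k)=(1+\gamma)^{L-k}\in[1,h/4]$ for $1\le k\le L$. There are $h$ buyers and $h$ bystanders, and a remaining agent has zero values. An outcome gives each buyer $j$ a good $s_j\in\{0,\dots,L\}$.
\begin{itemize}
\item A buyer has type $t_k$ with probability $1/(16Lc(k))$ for $1\le k\le L$, and type $t_0$ otherwise.
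\item Type $t_0$ values every good at $1/2$. For $k\ge1$, type $t_k$ values good $s$ at $1/2+\eps$ if $1\le s<k$, at $1/2$ if $s=k$, and at $0$ otherwise.
\item Each bystander has a single type, with value $\max\{0,1-\sum_jc(s_j)/h\}$.
\end{itemize}
The mechanism $\MM$ sells good $k$ to $t_k$ at price $1/2$ and charges each bystander her value. It is $\eps$-BIC and IR.

Fix a BIC and IR mechanism and a buyer. Let $U_k$ be the utility of $t_k$. For $k\ge1$, let $a_k$, $b_k$ and $d_k$ be the probabilities that $t_k$ gets a good worth $1/2$, $1/2+\eps$ and $0$ to her. Type $t_0$ is indifferent among the goods, so every type pays at least $1/2-U_0$. Hence $0\le U_k\le U_0+\eps-d_k/2$. As before, $U_{k+1}\ge U_k+\eps a_k$ for $1\le k<L$. Therefore
\begin{equation}\label{eq:chain}
d_k\le2(U_0+\eps),\qquad\sum_{k=1}^La_k\le U_0/\eps+2 .
\end{equation}
Since $t_0$ has probability at least $15/16$, the loss in this buyer's own payment is at least $(15U_0-\eps)/16$.

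Let buyer $j$ have type $t_{k_j}$, and put $X=\sum_jc(k_j)$. Let $X^+$ and $X^-$ be the parts of this sum that come from buyers whose good is worth $1/2+\eps$ and $0$, respectively. Then $\sum_jc(s_j)\ge X+\gamma X^+-X^-$. By IR, the loss from the bystanders is at least
\[
\E\Big[\min\Big\{h,\sum_jc(s_j)\Big\}-\min\{h,X\}\Big]\ge\E\big[\gamma X^+\mathbf 1[X\le h/2]-X^-\big].
\]
Each $c(k_j)$ has mean $1/16$ and is at most $h/4$. By Markov's inequality, $\Pr[X>h/2\mid k_j]\le1/4$. Using $b_k=1-a_k-d_k$ and~\eqref{eq:chain}, our buyer's share of the right-hand side is at least
\[
\frac1{16L}\sum_{k=1}^L\big(\gamma(b_k-\tfrac14)-d_k\big)
\ge\frac1{16L}\sum_{k=1}^L\big(\gamma(\tfrac34-a_k)-2d_k\big)
\ge\frac{4\eps L-12U_0-4\eps}{16}.
\]
Adding the loss in her own payment gives at least $(4\eps L+3U_0-5\eps)/16\ge3\eps L/16$. Sum over the $h$ buyers.
\end{proof}

\subsection{The Number of Samples}

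We build a chain of types, each of which can imitate the previous one. Consecutive links lie in different instances, so that $\MM$ is $\eps$-BIC in each instance. A mechanism with few samples cannot tell these instances apart, and must pay for the whole chain. The instances are hidden by the following fact.

\begin{lemma}\label{lem:hide}
Let $Y\subseteq X$ be finite vector spaces over $\mathbb F_q$. Let $Z$ be a uniformly random subspace between them, of a fixed dimension that is at least $\dim Y+r$. Then $r$ independent uniform vectors of $Z$ are within total variation distance $1/(q-1)$ of $r$ independent uniform vectors of $X$.
\end{lemma}

\begin{proof}
In both experiments the vectors are linearly independent modulo $Y$, except with probability at most $\sum_{j\ge1}q^{-j}$. Both laws are invariant under the automorphisms of $X$ that fix $Y$ pointwise. These act transitively on such independent tuples, so the two conditional laws agree.
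\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
Fix an even $L\ge1/\eps$ and a prime $q>400L^2$. Given $N$, set
\[
\gamma=\frac1{200L},\qquad C=400LN,\qquad d=1+2NL,\qquad \ell_k=\frac12+\frac k{2L}\quad(0\le k\le L).
\]

\paragraph{The mechanism.}
Agent 1 may receive at most one item $(c,u)\in[C]\times\mathbb F_q^d$. We call $c$ the \emph{group}. Her type is a triple $(c,y,v)$, where $y$ is a nonzero subspace of $\mathbb F_q^d$ and $v\in[0,1]$ is a multiple of $\gamma$. She values the items $(c,u)$ with $u\in y$ at $v$, and all other items at $0$. Agent 2 has zero values. Her type lists, for each group, linear functionals $z_0,\dots,z_L$ on $\mathbb F_q^d$. Both lists have size $\exp(O_\eps(N^2))$. So it suffices to rule out transformations that use fewer than $N$ samples.

On report $(c,y,v)$, the mechanism $\MM$ finds the least $j$ such that the functional $z_j$ of group $c$ vanishes on $y$. The price is $\ell_j$, or $0$ if there is no such $j$. If $v$ is at least the price, $\MM$ sells agent 1 the item $(c,u)$ for a uniform $u\in y$. Agent 2 pays nothing.

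\paragraph{The instances.}
Independently for each group, draw a level $k$ uniformly from $\{0,\dots,L-1\}$. Then draw a uniform pair of subspaces $x\subset x'$ of dimensions $1+kN$ and $1+(k+1)N$. These choices define an instance. A draw from $\DD_1$ is the type $(c,x,\ell_k)$ of a uniform group $c$. Under $\DD_2$ all functionals are independent. In each group, $z_j$ is uniform for $j<k$, uniform in the annihilator $x^\perp$ for $j=k$, and uniform in $x'^\perp$ for $j>k$.

Put $\theta(y)=\ell_k$ if $y\subseteq x$. Otherwise put $\theta(y)=\ell_{k+1}$ if $y\subseteq x'$, and $\theta(y)=0$ if $y\not\subseteq x'$. The price of $y$ equals $\theta(y)$ except with probability $(L+1)/q$. For type $(c,y,v)$, reporting another group or a subspace $y'\not\subseteq y$ yields utility at most $1/q$. If $y'\subseteq y$, then $\theta(y')\ge\theta(y)-1/2L$. So $\MM$ is IR, and no deviation gains more than $1/2L+2(L+1)/q\le\eps$. Its revenue is at least the average of $\ell_k$ over the groups, minus $(L+1)/q$.

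\paragraph{Consequences of BIC.}
Let $\MM'$ be the transformed mechanism. By IR it earns nothing from agent 2 in expectation. Fix an instance and a group $c$. Let $a(y,v)$ be the probability that report $(c,y,v)$ receives an item $(c,u)$ with $u\in y$. All types with $v=0$ have the same nonnegative utility. Let $U(y,v)\ge0$ be the utility of $(c,y,v)$ in excess of it. BIC gives
\[
\gamma\,a(y,v)\le U(y,v+\gamma)-U(y,v)\le\gamma\,a(y,v+\gamma),\qquad U(x',1)\ge U(x,1).
\]
Put $I(y)=\gamma\sum_{v<1}a(y,v)\in[0,1]$. Then $I(y)\le U(y,1)\le I(y)+\gamma$, and hence
\begin{equation}\label{eq:link}
I(x')\ge I(x)-\gamma .
\end{equation}
Let $\Lambda$ be $\ell_k$ minus the expected payment of type $(c,x,\ell_k)$, and write $a=a(x,\ell_k)$. Then
\[
\Lambda\ge\ell_k(1-a)+U(x,\ell_k),\qquad(1-\ell_k)a\le U(x,1)-U(x,\ell_k)\le1-\ell_k .
\]
Since $\ell_k\ge1/2$, these imply $|U(x,1)-(1-\ell_k)|\le\Lambda$. Therefore
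\begin{equation}\label{eq:pin}
\Lambda\ge|I(x)-(1-\ell_k)|-\gamma .
\end{equation}

\paragraph{Indistinguishability.}
Besides agent 1's report, $\MM'$ sees at most $N$ draws from each distribution, counting agent 2's report. So $I(y)$ is the expectation of a fixed $[0,1]$-valued function of $y$ and these data. For $0\le k\le L$, let $J_k$ be the expectation of this function in the following experiment. The subspace $y$ is uniform of dimension $1+kN$. In group $c$, each $z_j$ is uniform for $j<k$ and uniform in $y^\perp$ for $j\ge k$. The other groups are generated as in a random instance, and the samples of $\DD_1$ come from those groups only.

Condition a random instance on group $c$ having level $k$. Its samples of $\DD_1$ avoid group $c$ except with probability $N/C=\gamma/2$. Given $x$, apply Lemma~\ref{lem:hide} to $\{0\}\subseteq x'^\perp\subseteq x^\perp$ and the at most $NL$ functionals with $j>k$. Given $x'$, apply it to $x'^\perp\subseteq x^\perp$ inside the whole dual space and the $N$ functionals with $j=k$. As $1/(q-1)\le\gamma/2$, we obtain
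\[
\E[I(x)\mid k]=J_k\pm\gamma,\qquad\E[I(x')\mid k]=J_{k+1}\pm\gamma .
\]
By~\eqref{eq:link}, $J_{k+1}\ge J_k-3\gamma$. By~\eqref{eq:pin}, $\Lambda_k=\E[\Lambda\mid k]$ is at least $|J_k-(1-\ell_k)|-2\gamma$. For $k<L/2$ it follows that
\[
\Lambda_k+\Lambda_{k+L/2}\ge(\ell_{k+L/2}-\ell_k)+(J_{k+L/2}-J_k)-4\gamma\ge\frac14-\frac{3\gamma L}2-4\gamma>0.23 .
\]
Averaging over levels and groups, the expected loss on a random instance exceeds $0.115-(L+1)/q>1/10$. So the loss exceeds $1/10$ on some instance.
\end{proof}

\begin{remark}[The lists are needed]\label{rem:list}
Suppose that $\MM$ is $\eps$-BIC only on an unknown support of size $T=2C$. Then a transformation with payments of size $O(1)$ needs $\Omega(\eps T)$ samples to avoid a constant loss, even for one agent. Take $L=\Theta(1/\eps)$ and $\ell_k$ as above. Type $(c,v)$ wants only item $c\in[C]$, at value $v$, and $\MM$ sells it at the reported value. The distribution is uniform on the types $(c,\ell_{k_c})$ and $(c,\ell_{k_c+1})$, where the levels $k_c$ are independent and uniform.

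Fix $c$. Let $a_k$ and $U_k$ be the expected allocation and utility of $(c,\ell_k)$ when all $N$ samples come from other items. Up to errors $O(N/C)$, IR gives $U_k\ge0$, BIC at level $k$ gives $U_{k+1}\ge U_k+a_k/2L$, and the loss on $(c,\ell_k)$ is $\ell_k(1-a_k)+U_k$. Either $a_k$ averages at most $1/2$ over $k<L/2$, or $U_k\ge1/8-O(LN/C)$ for all $k\ge L/2$. In both cases the loss is $\Omega(1)$ unless $N=\Omega(C/L)$.
\end{remark}

\end{document}
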